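\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}_M}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\RI}{\mathrm{RI}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\opt}{\psi_M^\star}

\title{The Adaptivity Barrier in Batched Nonparametric Bandits:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Ma determined the cost of an unknown margin parameter in batched nonparametric contextual bandits. With $M$ batches and horizon $T$, the best ratio of adaptive regret to oracle regret is $T^{\opt}$ up to powers of $M$ and $\log T$, where $\opt$ is the value of a finite-dimensional game. We give a short, self-contained proof of this theorem, covering adaptively chosen grids and the oracle rates on which it depends. The game is solved by the intermediate value theorem. The upper bound needs one concentration event. One lower bound, built on a product prior, serves for both known and unknown margin. The argument also improves the factor $M^{-8}$ in the original lower bound to $M^{-5}$.
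\end{abstract}

\section{Introduction}

A learner in a nonparametric contextual bandit does not need to know the margin parameter $\alpha$ if each reward is revealed at once \citep{perchet2013}. Batching changes this. When rewards arrive in $M$ batches, the best schedule depends on $\alpha$ \citep{jiang2024}, and a learner who does not know $\alpha$ must compromise. \citet{jiang2025} measured the loss by the regret inflation, the worst ratio between the learner's regret and that of an oracle who knows $\alpha$. They showed that the optimal inflation is $T^{\opt}$, up to powers of $M$ and $\log T$, for an exponent $\opt>0$ defined by a variational problem.

Their proof is long, mainly because the learner may adapt its grid to the data. The lower bound must then keep the margin hidden until it is too late to react. Doing so takes a detailed analysis of the variational problem and a delicate mixture calculation. We ask:
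\begin{center}
\emph{How much of this machinery does the adaptivity barrier need?}
\end{center}

We keep the outline of their proof and shorten each of its parts.
\begin{itemize}
\item \textbf{The variational problem.} We construct the minimizer from a scalar recursion, so subdifferentials, normal cones and boundary cases do not arise. The lower bound needs one further inequality on the minimizer. The original proof of it uses several auxiliary lemmas, cases in $M$ and $d$, and numerical plots. Ours is a single argument for all $d$ and $\beta$, which ends with eight evaluations of an explicit formula.
\item \textbf{Indistinguishability.} We hide one bump in each of many blocks, instead of drawing a random subset of cells. The second moment of the likelihood ratio is then bounded by a product, and all scales are handled at once. This removes the coin model, negative association, the comparison with sampling with replacement, and the telescoping sum.
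\item \textbf{The oracle rate.} Our lower bound applies to a general grid and sequence of margins. The oracle rate is a special case and needs no second construction.
\item \textbf{The algorithm.} On one good event, the regret of each round is bounded by a fixed function of its context. No recursion over a tree is needed.
\end{itemize}
The only probabilistic results we quote are the inequalities of Hoeffding and Chernoff.

\subsection{Related work}

\paragraph{Batched nonparametric bandits.}
The online problem was studied by \citet{rigollet2010} and \citet{perchet2013}, and the batched problem with known margin by \citet{jiang2024}. The closest work is \citet{jiang2025}. The theorem is theirs, and so are the main ideas of the lower bound: bumps of several scales in disjoint regions, hidden locations for the bumps, and the separation inequality~\eqref{eq:sep}. The recursion in Appendix~\ref{app:var} and its comparison with a linear recursion also appear in their paper, where the recursion is derived from optimality conditions. We use none of their results without proof.

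\paragraph{Adaptive grids.}
Batched multi-armed bandits were analyzed by \citet{perchet2016}. The pigeonhole argument that reduces an adaptive grid to fixed time windows is due to \citet{gao2019}. It remains the usual tool; see \citet{ma2026} for a recent use in kernelized bandits.

\paragraph{Mixtures and local tests.}
The second moment method for mixtures is classical \citep{ingster2003}, and priors with one spike per block are standard in sparse estimation \citep{johnstone2019}. Covariates supported on separated small sets are used by \citet{audibert2007} to reach large margins. Our policy is a variant of the binned elimination policies of \citet{perchet2013} and \citet{jiang2024,jiang2025}. It samples on enlarged dyadic cubes, as \citet{locatelli2017} do in active learning.

\subsection{Notation and paper organization}

Let $[M]=\{1,\dots,M\}$. Balls $B(x,r)$ and distances to sets are taken in the $\ell_\infty$ norm. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on the class parameters of Section~\ref{sec:setup}, and never on $T$, $M$ or $\alpha$.

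Sections~\ref{sec:setup} and~\ref{sec:main} state the problem and the theorem. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} the lower bound. The two appendices derive the oracle rate and solve the variational problem.

\section{Problem setup and regret inflation}\label{sec:setup}

\subsection{Model and assumptions}

Fix integers $2\le M\le T$. The triples $(X_t,Y_t^{(1)},Y_t^{(-1)})$, $t\in[T]$, are i.i.d.\ with law $P$. Contexts lie in $\cX=[0,1]^d$ and have law $P_X$. Rewards lie in $[0,1]$ and have conditional means $f^{(1)}(X_t)$ and $f^{(-1)}(X_t)$. We call $g=f^{(1)}-f^{(-1)}$ the gap.

\paragraph{Batch policies.}
An $M$-batch policy $(\Gamma,\pi)$ has a grid $0=t_0<t_1<\dots<t_M=T$, where $t_i$ is chosen at time $t_{i-1}$ from the observations made so far. In round $t$ it pulls an arm $\pi_t\in\{\pm1\}$, using $X_1,\dots,X_t$ and the rewards it earned in completed batches. It may also use an independent random seed $U$. Our upper bounds use neither a seed nor an adaptive grid. A policy with a fixed grid and fewer batches can be padded with unused grid points. The regret is
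\[
R_T(\Gamma,\pi;P)=\E\sum_{t=1}^T\Big(\max_{k=\pm1} f^{(k)}(X_t)-f^{(\pi_t)}(X_t)\Big).
\]

\paragraph{Distributional assumptions.}
Let $\beta\in(0,1]$, $L>0$ and $\delta_0\in(0,1)$.

\begin{assumption}[Density]\label{as:density}
$\underline c\,r^d\le P_X(B(x,r))\le\bar c\,r^d$ for $x\in\operatorname{supp}P_X$ and $0<r\le1$.
\end{assumption}

\begin{assumption}[Smoothness]\label{as:smooth}
$|f^{(k)}(x)-f^{(k)}(x')|\le L\|x-x'\|_2^\beta$ for $x,x'\in\cX$ and $k=\pm1$.
\end{assumption}

\begin{assumption}[Margin]\label{as:margin}
$P_X(0<|g(X)|\le\delta)\le D_0\delta^\alpha$ for $0<\delta\le\delta_0$.
\end{assumption}

Let $\cP_\alpha$ be the class of laws satisfying these assumptions, for $\alpha\in\cK\coloneqq[0,d/\beta]\cup\{\infty\}$. Here $\delta^\infty=0$, so $\cP_\infty\subset\cP_\alpha$. The class parameters $d,\beta,L,\underline c,\bar c,\delta_0,D_0$ are fixed and known. As usual for minimax lower bounds, they must leave room for hard instances. We take
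\begin{equation}\label{eq:constants}
0<\underline c\le2^{-d},\qquad \bar c\ge4^d,\qquad D_0\ge4a^{-d/\beta},\qquad\text{where } a\coloneqq\min\{L/8,1/4\}.
\end{equation}
\citet{jiang2025} leave these parameters implicit, and their hard instances need conditions of the same kind.

\subsection{The oracle rate}

The minimax regret with known margin is $R_T^\star(\alpha)=\inf_{\Gamma,\pi}\sup_{P\in\cP_\alpha}R_T(\Gamma,\pi;P)$. For finite $\alpha$, put
\[
\gamma(\alpha)=\frac{\beta(1+\alpha)}{2\beta+d},\qquad h_M(\alpha)=\frac{1-\gamma(\alpha)}{1-\gamma(\alpha)^M},
\]
and put $h_M(\infty)=0$.

\begin{proposition}\label{prop:oracle}
For every $\alpha\in\cK$,
\[
M^{-4}\,T^{h_M(\alpha)}\lesssim R_T^\star(\alpha)\lesssim M(\log T)\,T^{h_M(\alpha)}.
\]
\end{proposition}

This rate is due to \citet{jiang2024,jiang2025}. Appendix~\ref{app:oracle} derives it from Theorems~\ref{thm:upper} and~\ref{thm:lower} below, whose proofs do not use it.

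\subsection{The criterion}

\begin{definition}[\citealp{jiang2025}]
The regret inflation of an $M$-batch policy is
\[
\RI(\Gamma,\pi)=\sup_{\alpha\in\cK}\,\sup_{P\in\cP_\alpha}\frac{R_T(\Gamma,\pi;P)}{R_T^\star(\alpha)}.
\]
\end{definition}

\section{The optimal regret inflation}\label{sec:main}

\subsection{The variational problem}

A grid with $t_i\approx T^{u_i}$ is described by a point of
\[
\cU=\{\bm u\in\mathbb R^{M-1}:0\le u_1\le\dots\le u_{M-1}\le1\}.
\]
We always set $u_M=1$. The regret exponents of the batches are
\[
\eta_1(\bm u,\alpha)=u_1,\qquad \eta_i(\bm u,\alpha)=u_i-\gamma(\alpha)u_{i-1}\quad(2\le i\le M),
\]
with $\eta_i(\bm u,\infty)=-\infty$ for $i\ge2$. Define
\[
\psi_M(\bm u)=\sup_{\alpha\in\cK}\Big\{\max_{i\in[M]}\eta_i(\bm u,\alpha)-h_M(\alpha)\Big\},
\qquad \opt=\inf_{\bm u\in\cU}\psi_M(\bm u).
\]

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$, independent of $T$ and $M$, for which the following hold.
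\begin{enumerate}
\item Every $M$-batch policy satisfies $\RI(\Gamma,\pi)\ge c_1M^{-5}(\log T)^{-1}\,T^{\opt}$.
\item Some $M$-batch policy satisfies $\RI(\Gamma,\pi)\le c_2M^{5}(\log T)\,T^{\opt}$.
\end{enumerate}
\end{theorem}

This is Theorem~1 of \citet{jiang2025}, with $M^{-5}$ in place of $M^{-8}$.

\subsection{Structure of the minimizer}

The next proposition contains all we need about the variational problem.

\begin{proposition}\label{prop:var}
We have $\opt>0$. There are a minimizer $\bm u$ of $\psi_M$ and margins $\alpha_1=\infty$ and $d/\beta\ge\alpha_2\ge\dots\ge\alpha_M\ge0$ such that
\begin{equation}\label{eq:equalize}
\eta_i(\bm u,\alpha_i)-h_M(\alpha_i)=\opt\qquad(i\in[M])
\end{equation}
and
\begin{equation}\label{eq:sep}
u_{m-2}\le\big(\gamma(\alpha_m)+\tfrac12\big)\,u_{m-1}\qquad(3\le m\le M).
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:var}. Inequality~\eqref{eq:sep} will mean that the bumps aimed at batch $m$ cannot be detected at the time when $t_{m-1}$ is chosen.

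\section{The algorithm and the upper bound}\label{sec:upper}

\subsection{Elimination on enlarged cubes}

Fix $\bm u\in\cU$ and put $\kappa=2+2L(3\sqrt d)^\beta$. For $1\le i<M$, let $w_i$ be the largest power of $1/2$ with
\begin{equation}\label{eq:width-up}
2\kappa w_i^\beta\le\delta_0\,T^{-\beta u_i/(2\beta+d)},
\end{equation}
and set
\[
n_i=2w_i^{-2\beta}\log T,\qquad t_i=\min\big\{T,\ \lceil48\,n_i/(\underline c\,w_i^d)\rceil\big\}.
\]
With $w_0=1$ and $t_M=T$, the widths do not increase, the $t_i$ do not decrease, and $t_i\lesssim T^{u_i}\log T$ for all $i\in[M]$.

The cubes of \emph{level} $i$ are the dyadic cubes of side $w_i$ that partition $\cX$. For such a cube $C$, let
\[
C^+=\{x\in\cX:\operatorname{dist}(x,C)\le w_i\},\qquad
S^{(k)}(C)=\{s\le t_i:(-1)^s=k,\ X_s\in C^+\}.
\]
We enlarge $C$ because it may meet the support in a set of tiny mass, whereas $C^+$ then contains a ball to which Assumption~\ref{as:density} applies. Let $\bar Y^{(k)}(C)$ be the average of $Y_s^{(k)}$ over $s\in S^{(k)}(C)$, and let $\hat g(C)=\bar Y^{(1)}(C)-\bar Y^{(-1)}(C)$. Call $C$ \emph{well sampled} if both sets $S^{(\pm1)}(C)$ have at least $n_i$ elements.

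\paragraph{The policy.}
Initially the level-$0$ cube $\cX$ is \emph{live}. For $i=1,2,\dots$, until time $T$ is reached, do the following.
\begin{enumerate}
\item In each round $t_{i-1}<t\le t_i$, pull arm $(-1)^t$ if $X_t\in C^+$ for some live cube $C$ of level $i-1$. Otherwise $X_t$ lies in a retired cube; pull the label of that cube.
\item If $t_i<T$, examine each level-$i$ cube $C$ inside a live cube of level $i-1$. Declare it live if it is well sampled and $|\hat g(C)|\le\kappa w_i^\beta$. Otherwise \emph{retire} it. Its label is the sign of $\hat g(C)$ if it is well sampled, and $1$ if not.
\end{enumerate}
All rewards needed in the second step have been observed. Indeed, at every level below $i$, an examined cube $C$ has a live ancestor $\tilde C$, and $C^+\subset\tilde C^+$. So arm $(-1)^s$ was pulled in every round $s\le t_i$ with $X_s\in C^+$.

\subsection{Regret guarantee}

\begin{theorem}\label{thm:upper}
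For every $\bm u\in\cU$, $\alpha\in\cK$ and $P\in\cP_\alpha$, the policy above satisfies
\[
R_T(\Gamma,\pi;P)\lesssim M(\log T)\,T^{\max_i\eta_i(\bm u,\alpha)}.
\]
\end{theorem}

The policy does not depend on $\alpha$. Take for $\bm u$ the minimizer in Proposition~\ref{prop:var}, so that $\max_i\eta_i(\bm u,\alpha)\le\opt+h_M(\alpha)$ for every $\alpha$. Dividing by the lower bound in Proposition~\ref{prop:oracle} proves part~2 of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Step 1: the good event.}
Fix a level $i\ge1$ with $t_i<T$, a cube $C$ of that level, and an arm $k$. The quantities $S^{(k)}(C)$ and $\bar Y^{(k)}(C)$ do not depend on the arms pulled. We require two things.
\begin{itemize}
\item If $C$ meets the support, then $|S^{(k)}(C)|\ge n_i$. This count is binomial with mean at least $\underline c\,w_i^dt_i/3\ge16n_i$. By Chernoff's bound, the requirement fails with probability at most $e^{-2n_i}\le T^{-4}$.
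\item If $|S^{(k)}(C)|\ge n_i$, then $\bar Y^{(k)}(C)$ is within $w_i^\beta$ of the average of $f^{(k)}(X_s)$ over $S^{(k)}(C)$. By Hoeffding's inequality given the contexts, this fails with probability at most $2\exp(-2n_iw_i^{2\beta})=2T^{-4}$.
\end{itemize}
Level $i$ has $w_i^{-d}\le t_i<T$ cubes, so there are at most $2T^2$ triples $(i,C,k)$. All the requirements hold together with probability at least $1-6T^{-2}$. The complementary event contributes at most $6/T$ to the regret.

\paragraph{Step 2: the regret of one round.}
On the good event, Assumption~\ref{as:smooth} gives
\[
|\hat g(C)-g(x)|\le\kappa w_i^\beta\qquad(x\in C^+)
\]
for each well-sampled cube $C$ of level $i$. Hence a retired cube that meets the support is labeled with the better arm at all of its points. Also, $|g|\le\varepsilon_i\coloneqq2\kappa w_i^\beta$ on $C^+$ for each live cube $C$ of level $i$. A round $t$ in batch $i\ge2$ therefore has regret at most
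\[
\varepsilon_{i-1}\mathbf 1\{0<|g(X_t)|\le\varepsilon_{i-1}\}.
\]
By~\eqref{eq:width-up} and Assumption~\ref{as:margin}, the mean of this bound is at most $D_0T^{-\gamma(\alpha)u_{i-1}}$, and it is zero if $\alpha=\infty$. Each batch $i$, including the first, thus contributes $\lesssim(\log T)\,T^{\eta_i(\bm u,\alpha)}$. Summing over $i$ proves the theorem. \qed

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Statement and overview}

\begin{theorem}\label{thm:lower}
Let $\bm u\in\cU$, $\alpha_1=\infty$ and $d/\beta\ge\alpha_2\ge\dots\ge\alpha_M\ge0$. Suppose that either $\alpha_2=\dots=\alpha_M$ or~\eqref{eq:sep} holds. Then for every $M$-batch policy there is an $i\in[M]$ with
\[
\sup_{P\in\cP_{\alpha_i}}R_T(\Gamma,\pi;P)\gtrsim M^{-4}\,T^{\eta_i(\bm u,\alpha_i)}.
\]
\end{theorem}

Apply this to the grid and margins of Proposition~\ref{prop:var}. By~\eqref{eq:equalize}, the right side is $M^{-4}T^{\opt+h_M(\alpha_i)}$. Dividing by the upper bound in Proposition~\ref{prop:oracle} proves part~1 of Theorem~\ref{thm:main}.

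We turn to the proof of Theorem~\ref{thm:lower}. Write $\gamma_i=\gamma(\alpha_i)$, $T_0=0$ and $T_i=T^{u_i}$. Let
\[
A_i=\{\text{none of }t_1,\dots,t_{M-1}\text{ lies in }[T_{i-1},T_i)\},\qquad i\in[M].
\]
There are $M$ disjoint intervals and $M-1$ points, so some $A_i$ occurs. For each $i\ge2$ we plant bumps whose signs cannot be learned before time $T_{i-1}$. On $A_i$, the policy must guess these signs until time $T_i$. To place the instance in $\cP_{\alpha_i}$, we erase the bumps belonging to smaller margins, and we show that this barely changes the probability of $A_i$.

The first batch needs no construction.

\begin{lemma}\label{lem:first}
Every policy satisfies $\sup_{P\in\cP_\infty}R_T(\Gamma,\pi;P)\ge\E[t_1]/2$.
\end{lemma}

\begin{proof}
Take uniform contexts and the constant rewards $(1,0)$ or $(0,1)$. Both instances lie in $\cP_\infty$. The first batch is played identically in the two, so their regrets sum to at least $\E[t_1]$.
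\end{proof}

\subsection{The hard instances}

\paragraph{Step 1: the scales.}
Let $\rho$ be the largest power of $1/2$ with $\rho^d\le1/M$. For $2\le m\le M$, let $w_m$ now be the largest power of $1/2$ with
\[
w_m\le\tfrac1{64}\,M^{-2/(\beta+d)}\,T_{m-1}^{-1/(2\beta+d)},
\]
and put $N_m=w_m^{-(2\beta+d)}$. Since $\beta\le d$ and $\beta(1+\alpha_m)\le\beta+d$,
\begin{equation}\label{eq:scales}
w_m\le\rho,\qquad N_m\ge64M^2T_{m-1},\qquad w_m^{\beta(1+\alpha_m)}\gtrsim M^{-2}T_{m-1}^{-\gamma_m}.
\end{equation}

We need a set $I$ of levels with distinct widths. If $w_2>\dots>w_M$, take $I=\{2,\dots,M\}$. Otherwise $w_j=w_{j+1}$ for some $j$, which forces $T_j\le2^{2\beta+d}T_{j-1}$. In that case take $I=\{j\}$ and lower $T_j$ to $T_{j-1}$. This makes $A_j$ certain, leaves $w_j$ unchanged, and changes the target $T_jT_{j-1}^{-\gamma_j}$ by a bounded factor. In both cases the events $A_i$, $i\in\{1\}\cup I$, cover the sample space.

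\paragraph{Step 2: the covariates.}
Divide $\cX$ into $\rho^{-d}\ge M$ cubic \emph{regions} of side $\rho$. Give each level $m\in I$ its own region, and divide that region into $Z_m=(\rho/w_m)^d$ cubic \emph{cells} of side $w_m$. Each unused region is a single cell. The \emph{core} of a cell is the concentric cube of half the side. Let $P_X$ have density $2^d$ on the cores and $0$ elsewhere. The mass of each cell then equals its volume.

\paragraph{Step 3: the rewards.}
For $m\in I$, let $k_m$ be the largest power of $2$ not exceeding $\min\{Z_m,w_m^{-\alpha_m\beta}\}$. Then
\begin{equation}\label{eq:k}
w_m^{\alpha_m\beta}\le1/k_m\le\max\{1/Z_m,\ 2w_m^{\alpha_m\beta}\}.
\end{equation}
Group the cells of level $m$ into $s_m=Z_m/k_m$ \emph{blocks} of $k_m$ cells. Independently in each block, choose a uniform cell $C$ and a uniform sign $\sigma\in\{\pm1\}$, and plant the bump $\sigma\xi_C$, where
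\[
\xi_C(x)=a\,\min\{w_m,\ 4\operatorname{dist}(x,\mathbb R^d\setminus C)\}^\beta.
\]
The function $\xi_C$ vanishes outside the interior of $C$ and equals $aw_m^\beta$ on its core. The chosen cells of level $m$ have total mass $s_mw_m^d=\rho^d/k_m$.

Let $G$ be the sum of all the bumps. For $i\in I$, let $G_i$ be the sum of the bumps at levels $m$ with $\alpha_m\ge\alpha_i$. A function $g$ with $|g|\le1/4$ defines an instance $P_g$ by
\[
X\sim P_X,\qquad Y^{(1)}\mid X\sim\mathrm{Bernoulli}(\tfrac12+g(X)),\qquad Y^{(-1)}=\tfrac12.
\]

\begin{lemma}\label{lem:class}
For each $i\in I$, every realization $g$ of $G_i$ satisfies $P_g\in\cP_{\alpha_i}$.
\end{lemma}

\begin{proof}
\emph{Density.} The density bound $2^d$ gives $P_X(B(x,r))\le4^dr^d$. Now let $x$ lie in the core of a cell of side $w$. If $r\le2w$, that core alone gives $B(x,r)$ mass at least $2^d(r/4)^d$. If $r>2w$, let $V$ be the region of $x$ when $r\le2\rho$, and let $V=\cX$ otherwise. The cells of $V$ have side less than $r/2$, so those that meet $B(x,r/2)$ lie in $B(x,r)$. Their total mass is at least $\operatorname{vol}(B(x,r/2)\cap V)\ge(r/2)^d$.

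\emph{Smoothness.} Each bump is $\beta$-H\"older with constant $4a$. At most two bumps change value between any two points, so $g$ has constant $8a\le L$.

\emph{Margin.} Consider the levels $m$ present in $g$ with $aw_m^\beta\le\delta$. If there are none, the probability in Assumption~\ref{as:margin} is zero. Otherwise let $w$ be the largest of their widths. These widths are distinct powers of $1/2$, and $\alpha_m\ge\alpha_i$. By~\eqref{eq:k} and~\eqref{eq:constants},
\[
P_X(0<|g|\le\delta)\le\sum_m\Big(w_m^d+\frac2Mw_m^{\alpha_m\beta}\Big)
\le2w^d+2w^{\alpha_i\beta}\le4(\delta/a)^{\alpha_i}\le D_0\delta^{\alpha_i}.\qedhere
\]
\end{proof}

\subsection{From indistinguishability to regret}

Let $P_g^n$ be the law of the first $n$ triples $(X_s,Y_s^{(1)},Y_s^{(-1)})$ under $P_g$. The next lemma, proved in Section~\ref{sec:hide}, does not involve the policy.

\begin{lemma}\label{lem:hide}
Let $i\in I$ and $n<T_{i-1}$.
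\begin{enumerate}
\item[(a)] If two realizations $g,g'$ of $G_i$ differ only in the sign of one level-$i$ bump, then $\TV(P_g^n,P_{g'}^n)\le1/(4M)$.
\item[(b)] The mixtures satisfy $\TV(\E P_G^n,\E P_{G_i}^n)\le1/(4M)$.
\end{enumerate}
\end{lemma}

Fix a policy, and write $\Pb_g$ for probabilities when it runs on $P_g$. Let $Q=\E\,\Pb_G$ and $Q_i=\E\,\Pb_{G_i}$.

\paragraph{Step 1: choosing the level.}
Some $i\in\{1\}\cup I$ has $Q(A_i)\ge1/M$. If $i=1$, then $\E[t_1]\ge T_1/M$, because $t_1$ depends only on the seed. Lemma~\ref{lem:first} then finishes the proof.

Suppose that $i\in I$. The first grid point at or after $T_{i-1}$ is chosen before time $T_{i-1}$. Hence $A_i$ is determined by the seed and the first $\lceil T_{i-1}\rceil-1$ triples. By Lemma~\ref{lem:hide}(b),
\begin{equation}\label{eq:Ai}
Q_i(A_i)\ge3/(4M).
\end{equation}

\paragraph{Step 2: one round and one block.}
Fix a round $t\le\lceil T_i\rceil$ and put $n=\min\{t,\lceil T_{i-1}\rceil\}-1$. Let $E=A_i$ if $t>\lceil T_{i-1}\rceil$, and let $E$ be the sure event otherwise. On $E$, no reward later than round $n$ is available in round $t$. So the events $E\cap\{\pi_t=\pm1\}$ are determined by the first $n$ triples and $W=(U,X_{n+1},\dots,X_t)$. The event $E$ itself is independent of $X_t$.

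Fix a block of level $i$ and a realization $g$ of $G_i$. Let $\sigma\xi_C$ be the bump of $g$ in this block, and obtain $g'$ by reversing its sign. Given $X_t\in C$, the variable $W$ is independent of the first $n$ triples and has the same law under $g$ and $g'$. Lemma~\ref{lem:hide}(a) therefore gives
\begin{align*}
&\Pb_g(\pi_t\ne\sigma\mid X_t\in C)+\Pb_{g'}(\pi_t=\sigma\mid X_t\in C)\\
&\qquad\ge\Pb_g(E,\pi_t\ne\sigma\mid X_t\in C)+\Pb_g(E,\pi_t=\sigma\mid X_t\in C)-\frac1{4M}
=\Pb_g(E)-\frac1{4M}.
\end{align*}
Now average over $g$. The prior is invariant under the sign reversal, so the two terms in the first line have the same mean. Since $E\supset A_i$, \eqref{eq:Ai} shows that this mean is at least $1/(4M)$.

\paragraph{Step 3: summing.}
Each chosen cell of level $i$ has mass $w_i^d$, and a mistake there costs $aw_i^\beta$. Sum over the $s_i$ blocks and the $\lceil T_i\rceil$ rounds. By~\eqref{eq:k}, \eqref{eq:scales} and $\rho^d\gtrsim1/M$,
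\[
\E\,R_T(\Gamma,\pi;P_{G_i})\ge T_i\cdot\frac{\rho^d}{k_i}\cdot\frac{aw_i^\beta}{4M}
\gtrsim M^{-2}\,T_i\,w_i^{\beta(1+\alpha_i)}\gtrsim M^{-4}\,T_iT_{i-1}^{-\gamma_i}.
\]
With Lemma~\ref{lem:class}, this proves Theorem~\ref{thm:lower}. \qed

\subsection{Proof of Lemma~\ref{lem:hide}}\label{sec:hide}

Both parts follow from one second moment bound. Let $g$ be fixed, and let $\xi$ be a random sum of bumps in cells where $g$ vanishes. Let $\xi'$ be an independent copy of $\xi$, and write $\langle\xi,\xi'\rangle=\int\xi\xi'\,\mathrm dP_X$. The density of $P_{g+\xi}$ with respect to $P_g$ is $1+2(2Y^{(1)}-1)\xi(X)$. Under $P_g$, the product of the densities for $\xi$ and $\xi'$ has mean $1+4\langle\xi,\xi'\rangle$. Hence
\[
1+\chi^2(\E P_{g+\xi}^n,P_g^n)=\E(1+4\langle\xi,\xi'\rangle)^n\le\E\,e^{4n\langle\xi,\xi'\rangle}.
\]
Since $4\TV^2\le\chi^2$, and $e^x\le1+2x$ on $[0,1]$, we obtain
\begin{equation}\label{eq:moment}
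\E\,e^{4n\langle\xi,\xi'\rangle}\le e^x,\quad 0\le x\le1
\qquad\Longrightarrow\qquad
\TV(\E P_{g+\xi}^n,P_g^n)\le\sqrt{x/2}.
\end{equation}
For a cell $C$ of level $m$, put $\lambda_m=4n\langle\xi_C,\xi_C\rangle=4na^2/N_m\le n/N_m$.

\paragraph{Part (a).}
Compare each of the two instances with the one in which the bump is removed. By~\eqref{eq:scales}, $\lambda_i\le1/(64M^2)$. So~\eqref{eq:moment} and the triangle inequality give the bound $2/(\sqrt{128}\,M)\le1/(4M)$.

\paragraph{Part (b).}
Condition on $G_i$ and take $\xi=G-G_i$, which is independent of $G_i$. If no level is erased, there is nothing to prove. Otherwise the margins are not all equal, so~\eqref{eq:sep} holds. Each erased level has $m>i$, and therefore
\[
n\le T_{m-2}\le\min\big\{T_{m-1},\ T_{m-1}^{\gamma_m+1/2}\big\}.
\]
By~\eqref{eq:scales}, both $n/N_m$ and $n^2/N_m^{2\gamma_m+1}$ are at most $1/(64M^2)$. In particular, $\lambda_m\le1$.

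The blocks contribute independently to $4n\langle\xi,\xi'\rangle$. A block of level $m$ contributes $\pm\lambda_m$, each with probability $1/(2k_m)$, and otherwise contributes $0$. Taking the product over erased levels,
\[
\E\,e^{4n\langle\xi,\xi'\rangle}=\prod_m\Big(1+\frac{\cosh\lambda_m-1}{k_m}\Big)^{s_m}
\le\exp\Big(\sum_m\frac{s_m}{k_m}\lambda_m^2\Big).
\]
By~\eqref{eq:k},
\[
\frac{s_m}{k_m}=\frac{Z_m}{k_m^2}\le1+\frac4Mw_m^{2\alpha_m\beta-d}=1+\frac4MN_m^{1-2\gamma_m}.
\]
The exponent is thus at most
\[
\sum_m\Big(\frac{n^2}{N_m^2}+\frac4M\cdot\frac{n^2}{N_m^{2\gamma_m+1}}\Big)\le\frac5{64M^2}.
\]
Now~\eqref{eq:moment} gives the bound $\sqrt{5/128}/M\le1/(4M)$. Averaging over $G_i$ completes the proof. \qed

\section{Discussion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} concern general grids and never mention the oracle exponent $h_M$. Its specific form matters only in the appendices, above all in the proof of~\eqref{eq:sep}. That inequality is automatic when $\gamma(\alpha_m)\ge1/2$. Appendix~\ref{app:sep} shows that any shortfall below $1/2$ is covered by the spacing of the grid. This step uses the fact that $\gamma(\alpha)$ can equal $2/3$. For a restricted set of margins, \citet{jiang2025} obtain the same characterization when all margins are at least $d/(2\beta)$, or when the grid is fixed in advance. Our argument does not settle whether an adaptive grid helps for other sets.

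\appendix

\section{Proof of the oracle rate (Proposition~\ref{prop:oracle})}\label{app:oracle}

For finite $\alpha$, take $u_i=(1-\gamma(\alpha)^i)/(1-\gamma(\alpha)^M)$. Then $\eta_i(\bm u,\alpha)=h_M(\alpha)$ for every $i$. Theorem~\ref{thm:upper} gives the upper bound. Theorem~\ref{thm:lower} with $\alpha_2=\dots=\alpha_M=\alpha$ gives the lower bound, since $\cP_\infty\subset\cP_\alpha$. For $\alpha=\infty$, use Theorem~\ref{thm:upper} with $\bm u=\bm 0$, and Lemma~\ref{lem:first} with $t_1\ge1$. \qed

\section{Analysis of the variational problem (Proposition~\ref{prop:var})}\label{app:var}

\subsection{The minimizer}

As $\alpha$ ranges over $[0,d/\beta]$, the value $\gamma(\alpha)$ ranges over an interval $\cJ\subset(0,1)$. Since $\beta\le1\le d$, this interval contains $[1/3,2/3]$. Put
\[
h(x)=\frac{1-x}{1-x^M},\qquad \phi(y)=\min_{x\in\cJ}\{xy+h(x)\}\quad(y\ge0).
\]
The function $\phi$ is positive, increasing and $1$-Lipschitz. For $\bm v\in\cU$, the definition of $\psi_M$ reads
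\[
\psi_M(\bm v)=\max\{v_1,\ v_2-\phi(v_1),\ \dots,\ v_M-\phi(v_{M-1})\}.
\]
Given $s\ge0$, define
\[
u_1=s,\qquad u_i=s+\phi(u_{i-1})\quad(2\le i\le M).
\]
This sequence increases with $i$ and depends continuously on $s$. Using one fixed $x\in\cJ$ in every minimum gives, by induction,
\begin{equation}\label{eq:linear}
u_i\le s\,\frac{1-x^i}{1-x}+\frac{1-x^{i-1}}{1-x^M}.
\end{equation}
Thus $u_M<1$ when $s=0$, while $u_M>1$ when $s=1$. Fix $s\in(0,1)$ with $u_M=1$. Then $\bm u\in\cU$ and $\psi_M(\bm u)=s$. If some $\bm v\in\cU$ had $\psi_M(\bm v)<s$, induction would give $v_i<u_i$ for all $i$, which is false at $i=M$. So $\bm u$ is a minimizer and $\opt=s>0$.

For $i\ge2$, let $\gamma_i=\gamma(\alpha_i)$ attain the minimum in $\phi(u_{i-1})$. With $\alpha_1=\infty$, this gives~\eqref{eq:equalize}. Adding the inequalities that express the optimality of $\gamma_i$ and of $\gamma_{i+1}$ gives $(\gamma_i-\gamma_{i+1})(u_i-u_{i-1})\ge0$. Hence the $\alpha_i$ do not increase.

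\subsection{The separation inequality}\label{app:sep}

Let $M\ge3$, and write
\[
\gamma=\gamma_M,\qquad \epsilon=1-u_{M-1},\qquad \Delta=u_{M-1}-u_{M-2},\qquad q=(2/3)^M.
\]
Since $\phi$ is $1$-Lipschitz, the increments $u_{i+1}-u_i$ do not increase. In particular, $\epsilon\le\Delta$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Delta\ge\tfrac12-\gamma.
\end{equation}
Indeed, \eqref{eq:goal} gives $u_{m-1}-u_{m-2}\ge\frac12-\gamma_m$ for $3\le m\le M$. As $u_{m-2}\le u_{m-1}\le1$, this implies~\eqref{eq:sep}.

Suppose that~\eqref{eq:goal} fails, so that $\gamma<1/2$. We bound $\epsilon+3s$ from both sides.

\paragraph{Step 1: a lower bound.}
Taking $x=2/3$ in~\eqref{eq:linear} gives $1-u_i+3s\ge(2/3)^{i-1}-q$. The cases $i=M-1$ and $i=M-2$ are
\begin{equation}\label{eq:two}
\epsilon+3s\ge\tfrac54q,\qquad \Delta+\epsilon+3s\ge\tfrac{19}8q.
\end{equation}

\paragraph{Step 2: an upper bound.}
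Let $r(x)=h(x)-(1-x)=\sum_{j\ge1}x^{jM}(1-x)$. Every term is nonnegative and convex on $[0,1/2]$, because $M\ge3$. The point $\gamma$ minimizes $xu_{M-1}+h(x)=1-x\epsilon+r(x)$ over $\cJ$, and the minimum equals $1-s$. Since $\gamma$ is not the right endpoint of $\cJ$,
\[
s=\gamma\epsilon-r(\gamma)\le\epsilon/2,\qquad \epsilon\le r'(\gamma).
\]
Hence $\epsilon+3s\le F(\gamma)$, where
\[
F(x)\coloneqq(1+3x)r'(x)-3r(x)=\frac{Mx^{M-1}(1-x)(1+3x)}{(1-x^M)^2}-\frac{4x^M}{1-x^M}.
\]
The function $F$ is nondecreasing on $[0,1/2]$, because $F'(x)=(1+3x)r''(x)$.

\paragraph{Step 3: the contradiction.}
Since $s\le\epsilon/2$ and $\epsilon\le\Delta$, the second inequality in~\eqref{eq:two} gives $\frac72\Delta\ge\frac{19}8q$, so $\Delta>\frac23q$. As~\eqref{eq:goal} fails, $\gamma<\frac12-\frac23q$. The first inequality in~\eqref{eq:two} and Step~2 now give
\[
F(x)/q\ge1.25\qquad\text{for every }x\in\big[\tfrac12-(\tfrac23)^{M+1},\ \tfrac12\big].
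\]
For $M\ge11$, this is false at $x=1/2$, because
\[
F(\tfrac12)/q\le2.51\,M(3/4)^M\le2.51\cdot11\cdot(3/4)^{11}<1.17.
\]
For $3\le M\le10$, it is false at the left endpoint rounded up to three decimals. The last row of the table is also rounded up.
\[
\begin{array}{c|cccccccc}
M&3&4&5&6&7&8&9&10\\\hline
x&0.303&0.369&0.413&0.442&0.461&0.474&0.483&0.489\\
F(x)/q&0.93&1.03&1.12&1.18&1.19&1.15&1.09&0.99
\end{array}
\]
This proves~\eqref{eq:goal}, and with it Proposition~\ref{prop:var}. \qed

\end{document}
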